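\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\partial}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}

\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[The sharp Heinz inequality]{The sharp Heinz inequality for harmonic homeomorphisms of the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The differential of a harmonic self-homeomorphism of the unit disk that fixes the origin has norm greater than $2/\pi$ everywhere, as conjectured by Kalaj. We also find the best constants for convex targets and for $K$-quasiconformal maps.
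\end{abstract}

\maketitle

\section{Introduction}

A harmonic map of the unit disk $\DD$ into $\C$ has the form $f=h+\bar g$ with $h$ and $g$ holomorphic. The operator norm of its differential is
\[\norm{Df}=\abs{\D f}+\abs{\bar\D f}=\abs{h'}+\abs{g'}.\]
All homeomorphisms below are understood to be surjective and to preserve orientation. In 1959 Heinz~\cite{He} proved that every harmonic homeomorphism $f\colon\DD\to\DD$ with $f(0)=0$ satisfies
\begin{equation}\label{heinz}
\abs{\D f(z)}^2+\abs{\bar\D f(z)}^2\ge \frac{1}{\pi^2},\qquad z\in\DD.
\end{equation}
In particular, $\norm{Df}\ge 1/\pi$. At the single point $z=0$, where such estimates control the curvature of minimal graphs, the best constant in~\eqref{heinz} is $27/(4\pi^2)$ by a theorem of Hall (\cite{Ha}, see also~\cite{Du}). As far as we know, the constant that serves for the whole disk has not been improved since the work of Heinz.

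For harmonic homeomorphisms of $\DD$ onto a convex domain $\Omega$, Kalaj (\cite{Ka1}, see also~\cite{Ma}) obtained the bound
\[\norm{Df(z)}\ge \frac14\dist(f(0),\D\Omega),\qquad z\in\DD.\]
He later conjectured~\cite[Remark 1.3]{Ka3} that both lower bounds for $\norm{Df}$ can be doubled: the right constant should be $2/\pi$ for the disk and $1/2$ for convex domains. The same paper confirms the second conjecture when $\Omega$ is a half-plane.

We prove both conjectures. They are the two extreme cases of one inequality, in which $\norm{Df}$ is replaced with a smaller quantity. For $0<\delta<d<\infty$ let
\[c(\delta,d)=\frac{d}{\pi}\tan\frac{\pi\delta}{2d},\qquad c(\delta,\infty)=\frac{\delta}{2}.\]

\begin{theorem}\label{main}
Let $f$ be a harmonic homeomorphism of $\DD$ onto a convex domain $\Omega\ne\C$. Put $\delta=\dist(f(0),\D\Omega)$ and $d=\diam\Omega$. Then
\begin{equation}\label{main1}
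\abs{\D f(z)}+\abs{z}^2\abs{\bar\D f(z)}>c(\delta,d)\ge\frac{\delta}{2},\qquad z\in\DD.
\end{equation}
For every $\delta>0$ and $d\in[2\delta,\infty]$ the constant $c(\delta,d)$ is best possible, even if the left-hand side of~\eqref{main1} is replaced with $\norm{Df(z)}$.
\end{theorem}

Since $c(1,2)=2/\pi$, Theorem~\ref{main} and the Cauchy--Schwarz inequality give the sharp form of~\eqref{heinz}.

\begin{corollary}\label{cor}
Let $f\colon\DD\to\DD$ be a harmonic homeomorphism with $f(0)=0$. Then for all $z\in\DD$
\begin{gather}
\norm{Df(z)}\ge\abs{\D f(z)}+\abs{z}^2\abs{\bar\D f(z)}>\frac{2}{\pi},\label{cor1}\\
\abs{\D f(z)}^2+\abs{\bar\D f(z)}^2>\frac{4}{\pi^2(1+\abs{z}^4)}>\frac{2}{\pi^2}.\label{cor2}
\end{gather}
\end{corollary}

We will see that $2/\pi^2$ cannot be increased either, and that the second inequality in~\eqref{cor1} is sharp at each individual point $z$. At the origin it reads $\abs{\D f(0)}>2/\pi$. The lower bound $2/\pi$ at this point is due to Weitsman~\cite{We}.

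Inequality~\eqref{heinz} is also the source of the lower estimate in Pavlovi\'c's theorem~\cite{Pa} that quasiconformal harmonic self-maps of $\DD$ are bi-Lipschitz. Recall that a harmonic homeomorphism is $K$-quasiconformal if $\abs{\bar\D f}\le k\abs{\D f}$, where $k=(K-1)/(K+1)$. For such maps Partyka and Sakan~\cite{PS1,PS2} found a version of~\eqref{heinz}, and a Lipschitz bound for $f^{-1}$, which become sharp in the limit $K\to1$. Our second result gives the exact constants for every $K$, in terms of the theta series
\[L=L(K)=\Big(1+2\sum_{n=1}^\infty k^{n^2}\Big)^2.\]

\begin{theorem}\label{qc}
Let $f\colon\DD\to\DD$ be a $K$-quasiconformal harmonic homeomorphism with $f(0)=0$. Then for all $z,z_1,z_2\in\DD$
\begin{gather}
\norm{Df(z)}\ge\abs{\D f(z)}+\abs{z}^2\abs{\bar\D f(z)}\ge\frac{K}{L},\label{qc1}\\
\abs{\D f(z)}^2+\abs{\bar\D f(z)}^2\ge\frac{K^2+1}{2L^2},\label{qc2}\\
\abs{f(z_1)-f(z_2)}\ge\frac{\abs{z_1-z_2}}{L}.\label{qc3}
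\end{gather}
All three constants are best possible for every $K\ge1$.
\end{theorem}

The ratio $K/L$ equals $1$ when $K=1$ and tends to $2/\pi$ as $K\to\infty$. The extremal map $F_K$ is a conformal map of $\DD$ onto an ellipse, followed by the linear map that compresses the ellipse back to $\DD$.

\begin{question}
For fixed $0<\abs{z}<1$, what is the infimum of the left-hand side of~\eqref{cor2}? Does $F_K$ also have the largest Lipschitz constant among the maps in Theorem~\ref{qc}?
\end{question}

Let us explain where the factor of $2$ was lost in the earlier estimates. Heinz derived the sharp bound $2/\pi$ for the radial derivative on the boundary from the Schwarz lemma. The obstacle is that $\norm{Df}$ has no minimum principle. For instance, the harmonic homeomorphism $f(z)=z+\bar z^2/8$ has convex image, and $\norm{Df(z)}=1+\abs{z}/4$ is smallest at the center. The usual remedy is to apply the minimum principle to the zero-free holomorphic function $\D f$, at the cost of the inequality $\norm{Df}\le2\abs{\D f}$. We show instead that the \emph{normal component} of the radial derivative on the boundary bounds $\norm{Df}$ in the interior with no loss at all.

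\section{Preliminaries}

This section contains the minimum principle just mentioned, followed by two standard tools. We write $\T=\D\DD$ and $\DD_r=\{z\colon\abs{z}<r\}$, and use polar coordinates $z=re^{i\theta}$.

Suppose that $f=h+\bar g$ is harmonic in a neighborhood of $\overline{\DD}$ and that its Jacobian $J=\abs{h'}^2-\abs{g'}^2$ is positive on $\overline{\DD}$. On $\T$ we have
\[\D_rf=zh'+\overline{zg'},\qquad \D_\theta f=i\big(zh'-\overline{zg'}\big)\ne0.\]
Define the unit normal to the image curve, and the normal component of $\D_r f$, by
\[\nu=-i\,\frac{\D_\theta f}{\abs{\D_\theta f}},\qquad N=\re(\bar\nu\,\D_rf).\]
Set $A=\bar\nu zh'$ and $B=\nu zg'$. Then $A-\bar B=\abs{\D_\theta f}$ is real, so $\im A=-\im B$. Also, $N=\re(A+\bar B)$. It follows that $A+B=N$, that is,
\begin{equation}\label{normal}
z(\bar\nu h'+\nu g')=N\qquad\text{on }\T.
\end{equation}
Moreover, $J=(\re A)^2-(\re B)^2=N\abs{\D_\theta f}$, which shows that $N>0$.

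For $\alpha\in\T$ consider the holomorphic function
\begin{equation}\label{Phi}
\Phi_\alpha(z)=\bar\alpha h'(z)+\alpha z^2g'(z).
\end{equation}
The maps for which one of these functions is constant occur in~\cite{Ka2} as the extremals of an upper bound for $\abs{\D f(0)}$ in terms of the perimeter of the image.

\begin{lemma}\label{minp}
Let $f$ be as above and let $m=\min_\T N$. Then for every $\alpha\in\T$ the function $\Phi_\alpha$ omits the interval $[0,m)$ in $\DD$. Furthermore,
\begin{equation}\label{minp1}
\abs{h'(z)}+\abs{z}^2\abs{g'(z)}\ge m,\qquad z\in\DD.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le s<m$ and $z\in\T$. By~\eqref{normal},
\[\Phi_\alpha(z)-s=z\big(\bar\zeta h'(z)+\zeta g'(z)\big),\qquad\text{where }\ \zeta=\alpha z-\frac{s}{N(z)}\,\nu(z).\]
Here $\abs{\zeta}\ge1-s/m>0$ and $\abs{h'}>\abs{g'}$, so $\Phi_\alpha(z)\ne s$. Thus the curve $\Phi_\alpha(\T)$ does not meet $[0,m)$. By the argument principle, the number of solutions of $\Phi_\alpha=s$ in $\DD$ is the same for all $s\in[0,m)$. There are none for $s=0$, because $\abs{z^2g'}<\abs{h'}$. This proves the first claim.

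Now fix $z\in\DD$. The real-linear map $\alpha\mapsto\bar\alpha h'(z)+\alpha z^2g'(z)$ of $\C$ into itself is injective, hence it takes the value $1$. Normalizing the preimage of $1$, we find $\alpha\in\T$ such that $\Phi_\alpha(z)$ is real and
\begin{equation}\label{choice}
0<\Phi_\alpha(z)\le\abs{h'(z)}+\abs{z}^2\abs{g'(z)}.
\end{equation}
The first claim forces $\Phi_\alpha(z)\ge m$, and~\eqref{minp1} follows.
\end{proof}

Note that the choice of $\alpha$ in~\eqref{choice} requires only that $J(z)>0$.

Next we recall a form of the Schwarz lemma, cf.~\cite{He,KV}. Let $u\colon\DD\to(0,d)$ be harmonic, with $d<\infty$. Then $u$ is the real part of a holomorphic map into the strip $0<\re w<d$, whose hyperbolic density is $(\pi/d)/\sin(\pi\re w/d)$. The Schwarz--Pick lemma gives
\[\Big\lvert\nabla\log\tan\frac{\pi u}{2d}\Big\rvert=\frac{\pi}{d}\,\frac{\abs{\nabla u}}{\sin(\pi u/d)}\le\frac{2}{1-\abs{z}^2},\]
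and integration along a radius leads to
\begin{equation}\label{schwarz}
\tan\frac{\pi u(z)}{2d}\ge\frac{1-\abs{z}}{1+\abs{z}}\,\tan\frac{\pi u(0)}{2d}.
\end{equation}

Finally, we need the usual approximation by maps that are smooth up to the boundary (see, e.g., \cite{Ma}). Let $f=h+\bar g$ be as in Theorem~\ref{main}. By Lewy's theorem~\cite{Le} its Jacobian is positive, so $f$ is a real-analytic diffeomorphism. Choose a conformal map $\chi$ of $\DD$ onto $\Omega$ with $\chi(0)=f(0)$, and radii $\rho_j\uparrow1$. The domains $\Omega_j=\chi(\DD_{\rho_j})$ exhaust $\Omega$, and they are convex by Study's theorem. Let $\psi_j$ map $\DD$ conformally onto $f^{-1}(\Omega_j)$, with $\psi_j(0)=0$ and $\psi_j'(0)>0$. Since $f^{-1}(\Omega_j)$ is bounded by an analytic Jordan curve in $\DD$, the map $\psi_j$ extends conformally across $\T$. Consequently,
\begin{equation}\label{approx}
f_j=f\circ\psi_j=h_j+\bar g_j,\qquad h_j=h\circ\psi_j,\quad g_j=g\circ\psi_j,
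\end{equation}
is a diffeomorphism of $\overline{\DD}$ onto $\overline{\Omega}_j$ to which Lemma~\ref{minp} applies. By the Carath\'eodory kernel theorem $\psi_j(z)\to z$. Hence $h_j'\to h'$ and $g_j'\to g'$ locally uniformly in $\DD$.

\section{Proof of Theorem~\ref{main}}

We can write $c(\delta,d)=(\delta/2)(\tan x)/x$ with $x=\pi\delta/(2d)$. Therefore $c$ increases with $\delta$ and decreases with $d$, and
\begin{equation}\label{cbounds}
\frac{\delta}{2}\le c(\delta,d)\le\frac{2\delta}{\pi},\qquad 2\delta\le d\le\infty.
\end{equation}
In what follows $c$ stands for $c(\delta,d)$.

\textbf{Step 1.} We begin with the boundary estimate for the maps~\eqref{approx}. Let $\delta_j=\dist(f(0),\D\Omega_j)$ and $d_j=\diam\Omega_j$, so that $\delta_j\to\delta$, while $d_j$ is finite and does not exceed $d$. Denote by $\nu_j$ and $N_j$ the functions $\nu$ and $N$ associated with $f_j$. Fix $\zeta\in\T$. The vector $\nu_j(\zeta)$ is the outer normal to the convex domain $\Omega_j$ at $f_j(\zeta)$. Hence the harmonic function
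\[u(z)=\re\Big(\overline{\nu_j(\zeta)}\,\big(f_j(\zeta)-f_j(z)\big)\Big)\]
is the distance from $f_j(z)$ to a supporting line of $\Omega_j$. It satisfies $0<u<d_j$ in $\DD$, as well as $u(0)\ge\delta_j$ and
\[\lim_{r\to1}\frac{u(r\zeta)}{1-r}=N_j(\zeta).\]
Apply~\eqref{schwarz} at $z=r\zeta$ with $d_j$ in place of $d$, and compare the first order terms as $r\to1$. The result is
\begin{equation}\label{boundary}
N_j(\zeta)\ge c(u(0),d_j)\ge c(\delta_j,d).
\end{equation}

\textbf{Step 2.} Let $\Phi_\alpha$ be the function~\eqref{Phi} associated with $f$ itself. We will show that
\begin{equation}\label{omit}
\Phi_\alpha(\DD)\cap[0,c]=\varnothing\qquad\text{for every }\alpha\in\T.
\end{equation}
In view of~\eqref{choice}, this implies~\eqref{main1}.

Suppose first that $\Phi_\alpha$ is not constant. It is the locally uniform limit of the functions $\bar\alpha h_j'+\alpha z^2g_j'$, which omit $[0,c(\delta_j,d))$ by Lemma~\ref{minp} and~\eqref{boundary}. Since $c(\delta_j,d)\to c$, Hurwitz's theorem shows that $\Phi_\alpha$ omits $[0,c)$. The set $\Phi_\alpha(\DD)$ is open, so it does not contain the endpoint $c$ either.

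\textbf{Step 3.} To finish the proof of~\eqref{omit} we must exclude the possibility that $\Phi_\alpha\equiv s$ for some $s\in[0,c]$. In this case $\abs{h'}=\abs{s-\alpha z^2g'}$. The integral of $z^2g'$ over $\DD_r$ vanishes, and so the area of $f(\DD_r)$ is
\[\int_{\DD_r}\big(\abs{s-\alpha z^2g'}^2-\abs{g'}^2\big)\,dx\,dy=\pi r^2s^2-\int_{\DD_r}(1-\abs{z}^4)\abs{g'}^2\,dx\,dy.\]
Letting $r\to1$, we see that the area of $\Omega$ is at most $\pi c^2$. But $\Omega$ contains a disk of radius $\delta$, and $\delta>c$ by~\eqref{cbounds}. This contradiction establishes~\eqref{omit}, and with it~\eqref{main1}.

\textbf{Step 4.} We turn to sharpness. For $K\ge1$ let $\varphi_K$ be the conformal map of $\DD$ onto the ellipse
\[E_K=\{x+iy\colon x^2+y^2/K^2<1\}\]
with $\varphi_K(0)=0$ and $\varphi_K'(0)>0$. It extends conformally across $\T$ and, by symmetry, maps $[0,1]$ increasingly onto itself. The map
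\[F_K=\re\varphi_K+\frac{i}{K}\im\varphi_K\]
is a $K$-quasiconformal harmonic homeomorphism of $\DD$ onto itself, with
\begin{equation}\label{FK}
\abs{\D F_K}=\frac{K+1}{2K}\abs{\varphi_K'},\qquad\abs{\bar\D F_K}=\frac{K-1}{2K}\abs{\varphi_K'},\qquad\norm{DF_K}=\abs{\varphi_K'}.
\end{equation}
As $K\to\infty$, the ellipses increase to the strip $\abs{\re w}<1$. By the kernel theorem, $\varphi_K$ converges locally uniformly to $\varphi_\infty(z)=(4/\pi)\arctan z$, and the inverse maps converge as well.

If $d$ is finite, we can rescale so that $d=2$ and $0<\delta\le1$. For $1\le K\le\infty$ put
\[a_K=\varphi_K^{-1}(1-\delta),\qquad M_K(z)=\frac{z+a_K}{1+a_Kz}.\]
For finite $K$ the harmonic homeomorphism $F_K\circ M_K\colon\DD\to\DD$ sends $0$ to $1-\delta$. Since $a_\infty=\tan(\pi(1-\delta)/4)$, we obtain
\[\lim_{r\to1}\lim_{K\to\infty}\norm{D(F_K\circ M_K)(r)}=\varphi_\infty'(1)M_\infty'(1)=\frac{2}{\pi}\,\frac{1-a_\infty}{1+a_\infty}=\frac2\pi\tan\frac{\pi\delta}{4},\]
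which is $c(\delta,2)$. If $d=\infty$, take $f(z)=2\delta z/(1+z)$. It maps $\DD$ onto the half-plane $\re w<\delta$, and $f'(1)=\delta/2$. This completes the proof of Theorem~\ref{main}. \qed

The same maps justify the remarks made after Corollary~\ref{cor}. By~\eqref{FK}, for each $0\le r<1$ we have, as $K\to\infty$,
\begin{align*}
\abs{\D F_K(r)}+r^2\abs{\bar\D F_K(r)}&\to\frac2\pi,\\
\abs{\D F_K(r)}^2+\abs{\bar\D F_K(r)}^2&\to\frac{8}{\pi^2(1+r^2)^2}.
\end{align*}
After a rotation, the first limit shows that~\eqref{cor1} is sharp at every point. The second one approaches $2/\pi^2$ as $r\to1$.

\section{Proof of Theorem~\ref{qc}}

The role of~\eqref{schwarz} is now taken by the following estimate: every map $f$ as in Theorem~\ref{qc} satisfies
\begin{equation}\label{qcschwarz}
\abs{f(z)}\le\varphi_K(\abs{z}),\qquad z\in\DD.
\end{equation}
The first two steps are devoted to its proof. Fix $z_0\in\DD\setminus\{0\}$. After multiplying $f$ by a unimodular constant, we have $x_0:=f(z_0)>0$. Write $f=h+\bar g$ with $h(0)=g(0)=0$.

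\textbf{Step 1.} The holomorphic function $U=h+g$ has the same real part as $f$, and $U'\ne0$ because $\abs{g'}<\abs{h'}$. Therefore $S=U\circ f^{-1}$ is an orientation-preserving local diffeomorphism of the form
\[S(x+iy)=x+i\sigma(x,y),\qquad x+iy\in\DD.\]
Let $s_1\ge s_2>0$ be the singular values of $DS$. Quasiconformality of $f$ gives $s_1\le Ks_2$. The first row of the matrix $DS$ is $(1,0)$, whence $s_2\le1$. Thus $s_1\le K$ and
\[0<\frac{\D\sigma}{\D y}=\det DS=s_1s_2\le K.\]
In particular, $S$ is Lipschitz, and it maps each vertical chord of $\DD$ injectively into the line containing that chord. We conclude that $U$ maps $\DD$ conformally onto the bounded domain $G=S(\DD)$, which lies in the strip $\abs{x}<1$, and
\begin{equation}\label{sections}
\abs{G_x}\le2K\sqrt{1-x^2},\qquad-1<x<1.
\end{equation}
Here $G_x=\{y\colon x+iy\in G\}$, and $\abs{G_x}$ is its linear measure.

\textbf{Step 2.} For a compact set $C\subset G$ let $\capa(G,C)$ be the infimum of $\int\abs{\nabla v}^2$ over Lipschitz functions $v$ that have compact support in $G$ and equal $1$ on $C$. This capacity is conformally invariant, increases with $C$, and decreases with $G$. We use the theorem of P\'olya and Szeg\H{o} on Steiner symmetrization (\cite{PSz}, \cite[Chapter 4]{Hay}), which states that $\capa(G^*,C^*)\le\capa(G,C)$, where
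\begin{align*}
G^*&=\{x+iy\colon\abs{y}<\abs{G_x}/2\},\\
C^*&=\{x+iy\colon C_x\ne\varnothing,\ \abs{y}\le\abs{C_x}/2\}.
\end{align*}

Let $C$ be the image of the segment $[0,z_0]$ under $U$. This arc joins $0$ to a point with real part $x_0$, so $C^*\supset[0,x_0]$. By~\eqref{sections} we have $G^*\subset E_K$. Hence
\begin{align*}
\capa\big(\DD,[0,\varphi_K^{-1}(x_0)]\big)&=\capa(E_K,[0,x_0])\le\capa(G^*,C^*)\\
&\le\capa(G,C)=\capa\big(\DD,[0,\abs{z_0}]\big).
\end{align*}
The capacity of the Gr\"otzsch condenser $(\DD,[0,r])$ is strictly increasing in $r$. Therefore $\varphi_K^{-1}(x_0)\le\abs{z_0}$, which is~\eqref{qcschwarz}.

\textbf{Step 3.} Next we verify that
\begin{equation}\label{value}
\varphi_K'(1)=K/L.
\end{equation}
Parametrize $\D E_K$ by
\[w(t)=\cos t+iK\sin t=\frac{K+1}{2}\big(e^{it}-ke^{-it}\big),\]
and define an increasing function $\theta(t)$ by $\varphi_K(e^{i\theta(t)})=w(t)$ and $\theta(0)=0$. Its derivative is smooth, even, and $2\pi$-periodic, with mean value $1$. Differentiating at $t=0$, we get $\varphi_K'(1)\theta'(0)=K$.

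For $n\ge1$ let $p_n(w)$ be the sum of the $n$th powers of the two numbers whose sum is $2w/(K+1)$ and whose product is $-k$. Then $p_n$ is a polynomial, and
\[p_n(w(t))=e^{int}+(-k)^ne^{-int},\qquad p_n(0)=\big(1+(-1)^n\big)k^{n/2}.\]
The mean value property of $\re(p_n\circ\varphi_K)$ says that
\[\frac{1+(-k)^n}{2\pi}\int_0^{2\pi}\theta'(t)\cos nt\,dt=\big(1+(-1)^n\big)k^{n/2}.\]
This determines the Fourier series of $\theta'$:
\[\theta'(t)=1+4\sum_{n=1}^\infty\frac{k^n}{1+k^{2n}}\cos2nt.\]
By Jacobi's two-square identity,
\[\theta'(0)=1+4\sum_{n=1}^\infty\frac{k^n}{1+k^{2n}}=\Big(1+2\sum_{n=1}^\infty k^{n^2}\Big)^2=L,\]
and~\eqref{value} follows.

\textbf{Step 4.} Consider the maps~\eqref{approx}. In the present situation $\Omega_j=\DD_{\rho_j}$, so $f_j/\rho_j$ satisfies the assumptions of Theorem~\ref{qc} and agrees with $\nu_j$ on $\T$. By~\eqref{qcschwarz} and~\eqref{value}, for every $\zeta\in\T$
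\[N_j(\zeta)=\lim_{r\to1}\frac{\rho_j-\re\big(\overline{\nu_j(\zeta)}f_j(r\zeta)\big)}{1-r}\ge\rho_j\lim_{r\to1}\frac{1-\varphi_K(r)}{1-r}=\frac{\rho_jK}{L}.\]
Applying~\eqref{minp1} to $f_j$ and letting $j\to\infty$, we obtain~\eqref{qc1}.

By quasiconformality, the smaller singular value $\lambda=\abs{\D f}-\abs{\bar\D f}$ of $Df$ satisfies $\lambda\ge\norm{Df}/K\ge1/L$. Now~\eqref{qc2} follows from the identity
\[2\big(\abs{\D f}^2+\abs{\bar\D f}^2\big)=\norm{Df}^2+\lambda^2.\]
Also, the differential of $f^{-1}$ has norm at most $L$ in the convex domain $\DD$, which yields~\eqref{qc3}.

For the map $F_K$, formulas~\eqref{FK} and~\eqref{value} show that the singular values of $DF_K(r)$ tend to $K/L$ and $1/L$ as $r\to1$. Hence none of the constants in~\eqref{qc1}--\eqref{qc3} can be improved. \qed

\end{document}
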